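# Adaptable and conflict colouring with constant √2, and the Cambie–Kang conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliaj and Molloy proved that a multigraph of maximum degree $\Delta$ with no cycles of length 3 or 4 has adaptable choosability at most $(2\sqrt2+o(1))\sqrt{\Delta/\ln\Delta}$. We halve the constant and show that it is enough to forbid triangles, or any one almost bipartite graph. For conflict colouring with any conflict degree $D=o(\sqrt\Delta)$, we show that lists of size $(\sqrt2+o(1))\sqrt{\Delta/\ln(\Delta/D^2)}$ suffice. This is within a factor $\sqrt2+o(1)$ of optimal for all such $D$, and it answers a question of Aliaj and Molloy. These results follow from a theorem on independent transversals, which also proves the strong form of a conjecture of Cambie and Kang under an average-degree hypothesis.

## 1. Introduction

All graphs and multigraphs are finite and loopless. A multigraph is *$F$-free* if its underlying simple graph has no subgraph isomorphic to $F$. A graph is *almost bipartite* if it is a subgraph of $K_{1,s,s}$ for some $s$. All cycles and all bipartite graphs are almost bipartite.

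In *conflict colouring*, each vertex of a multigraph $G$ has a list of colours. A labelling $\tau$ gives each edge $uv$ a pair $(c,c')$, which forbids simultaneously colouring $u$ with $c$ and $v$ with $c'$. A colouring from the lists is *proper* if it violates no edge. The *conflict degree* $D(\tau)$ is the maximum, over $u,v,c$, of the number of edges $uv$ whose label has $c$ at the end $u$.

*Adaptable colouring* is the case in which every label has the form $(c,c)$. After repeated constraints are removed, it has $D(\tau)\le1$. The *adaptable choosability* $\mathrm{ch}_a(G)$ is the least $k$ such that lists of size $k$ suffice for every such labelling.

A *cover* is a simple graph $H$ together with a partition of its vertices into independent sets $L(v)$, $v\in V$, called *lists*. An *independent transversal* is an independent set with exactly one vertex in each list. The *average degree* of a list is the average degree in $H$ of its vertices. The *base graph* has vertex set $V$, with $u,v$ adjacent when $H$ has an edge between $L(u)$ and $L(v)$. In a *correspondence cover*, the edges between any two lists form a matching.

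### Previous results

Molloy and Thron [17] proved $\mathrm{ch}_a(G)\le(1+o(1))\sqrt\Delta$ for all multigraphs of maximum degree $\Delta$. When there are no cycles of length 3 or 4 and $\Delta$ is large, Aliaj and Molloy [1] proved that a proper conflict colouring exists if
$$|L(v)|\ge(2\sqrt2+\varepsilon)\sqrt{\Delta/\ln\Delta}\quad\text{for all }v,\qquad D(\tau)\le\Delta^{\varepsilon^2/(4(\varepsilon+5)^2)}.$$
They noted that the constant cannot be lowered below $1/\sqrt2$, even for adaptable colouring. For conflict colouring, the lower bound $\sqrt{\Delta/\ln\Delta}$ is due to Dvořák, Esperet, Kang and Ozeki [9].

Question 1 of [1] asks whether the constant $2\sqrt2+o(1)$ suffices when $D(\tau)\le\Delta^\delta$, for some fixed $\delta>0$. Question 2 asks for the largest such $\delta$, which is shown there to be at most $15/32$.

Cambie and Kang [7] conjectured that a correspondence cover of maximum degree $d$, with lists of size $(1+o(1))d/\ln d$, has an independent transversal if its base graph is triangle-free. The strong form assumes only that the cover is triangle-free. They proved the conjecture for bipartite base graphs. The list-colouring case was known with larger constants [2, 3].

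Anderson, Bernshteyn and Dhawan obtained the constant $1$ for $F$-free correspondence covers with $F$ bipartite [4], and the constant $4$ for $F$ almost bipartite [5]. In [5] they also pose the problem of replacing maximum degree by the average degree of each list, without loss in the constant. For the general bound $(1+o(1))d$ of Loh and Sudakov [13], that replacement was achieved in [10, 11].

If one discards the higher-degree half of each list, the results of [4, 5] bound the adaptable choosability of $F$-free multigraphs. The resulting constants are $2\sqrt2$ for bipartite $F$ and $4\sqrt2$ for almost bipartite $F$. I know of no better bounds.

More is known when $d$ is the maximum degree of the *base* graph. The constant $1$ then holds for girth five [12], for triangle-free graphs [6, 15], and for almost bipartite $F$ (Davies and Tan, as reported in [8]). For ordinary colouring it holds for all three-colourable $F$ [8]. Bounds of this kind do not help here, since the base graph can have degree $\Delta$ while the lists are shorter than $\sqrt\Delta$.

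### New results

**Theorem 1.** *For every almost bipartite graph $F$ and every $\varepsilon>0$ there is $C$ such that the following holds whenever $D\ge1$ and $\Delta\ge CD^2$. Let $G$ be an $F$-free multigraph of maximum degree at most $\Delta$, with a labelling $\tau$ satisfying $D(\tau)\le D$. If every list has size at least*
$$(\sqrt2+\varepsilon)\sqrt{\frac{\Delta}{\ln(\Delta/D^2)}},$$
*then $G$ has a proper conflict colouring. In particular,*
$$\mathrm{ch}_a(G)\le(\sqrt2+o(1))\sqrt{\Delta/\ln\Delta}.$$

If $F$ contains a cycle, the next proposition shows that the dependence on both $\Delta$ and $D$ is correct.

**Proposition 2.** *For every $\varepsilon>0$ and $j\ge3$ there is $C$ such that the following holds for all integers $D\ge1$ and $\Delta\ge CD^2$. Some multigraph of maximum degree $\Delta$, with no cycles of length $3,\dots,j$, has a labelling with $D(\tau)\le D$ and lists of size at least $(1-\varepsilon)\sqrt{\Delta/\ln(\Delta/D^2)}$ that admit no proper colouring. For $D=1$ this is an adaptable colouring instance.*

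Thus, for conflict degree $\Delta^\delta$ with fixed $0\le\delta<1/2$, the best coefficient of $\sqrt{\Delta/\ln\Delta}$ lies between
$$\sqrt{\frac1{1-2\delta}}\qquad\text{and}\qquad\sqrt{\frac2{1-2\delta}}.$$
So Question 1 of [1] has a positive answer, with $\delta=3/8$. The supremum of the exponents in Question 2 lies in $[3/8,7/16]$. For $\delta=1/5$, the coefficient $50$ stated in [1] becomes $1.83$.

A factor $\sqrt2$ remains between the upper and lower bounds. Section 5 shows that lowering the constant in Theorem 1 would improve the leading constant in Kim's theorem [12].

Theorem 1 follows from a more general result. For an integer $s\ge1$ and a real $D\ge1$, call a cover *$(s,D)$-sparse* if:

- **(S1)** every vertex has at most $D$ neighbours in each list;
- **(S2)** whenever $y_1,\dots,y_s$ are neighbours of a vertex $x$ and lie in $s$ different lists, the vertices $x,y_1,\dots,y_s$ have at most $D$ common neighbours.

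**Theorem 3.** *For every $s\ge1$ and $\varepsilon>0$ there is $C$ such that the following holds whenever $D\ge1$ and $d\ge CD$. If every list of an $(s,D)$-sparse cover has average degree at most $d$ and size at least*
$$(1+\varepsilon)\frac{d}{\ln(d/D)},$$
*then the cover has an independent transversal.*

A triangle-free correspondence cover is $(1,1)$-sparse, so Theorem 3 proves the strong Cambie–Kang conjecture. A $K_{1,s,s}$-free correspondence cover is $(s,s)$-sparse. Hence, for each fixed almost bipartite $F$, Theorem 3 improves the constant of [5] from $4$ to $1$ and replaces maximum degree by average degree.

*Proof of Theorem 1 from Theorem 3.* Choose $s$ with $F\subseteq K_{1,s,s}$. Form a cover on the pairs $(v,c)$ with $c$ in the list of $v$, joining two pairs when an edge of $G$ forbids them together. Its independent transversals are exactly the proper conflict colourings.

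Each vertex has at most $D$ neighbours in each list. In $G$, a vertex and $s$ of its neighbours have at most $s-1$ common neighbours. Therefore the cover is $(s,sD)$-sparse.

Put $S=\Delta/D^2$ and $d=\sqrt{\Delta\ln S/2}$. Each list meets at most $\Delta$ edges and has size at least $\sqrt{2\Delta/\ln S}$, so its average degree is at most $d$. For large $S$ we have $d/(sD)\ge\sqrt S$, and hence
$$\frac d{\ln(d/(sD))}\le\frac{2d}{\ln S}=\sqrt{\frac{2\Delta}{\ln S}}.$$
Apply Theorem 3 with $\varepsilon/\sqrt2$ and $sD$ in place of $\varepsilon$ and $D$. ∎

### Method

We use a semi-random colouring procedure with capped weights, as in Johansson's argument (see [16, Chapter 13]). When 4-cycles are present, the degree of an individual colour need not be concentrated. For this reason [5, 18] track average degrees over lists.

We instead track, for each list, a sum of *convex* functions of the weighted degrees. By convexity, fluctuations of these degrees cost nothing in expectation, and neither does irregularity of the initial degrees. This use of convexity comes from Shearer [19]. Our potential and reweighting are modelled on the weighted version of his argument that Martinsson and Steiner [14] gave for fractional colouring. To colour every vertex, we also give each list its own speed, which increases while the list remains uncoloured.

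Section 3 treats polylogarithmic $D$. Section 4 reduces to that case by repeated random halving, following Loh and Sudakov [13].

## 2. Probabilistic tools

We use two standard results.

- **The local lemma.** Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $n$ of the others. If $ep(n+1)\le1$, then with positive probability none of them occurs.
- **McDiarmid's inequality.** Suppose $T$ is a function of independent trials, and changing trial $i$ changes $T$ by at most $c_i$. Then each of $\Pr(T\ge\mathbb ET+t)$ and $\Pr(T\le\mathbb ET-t)$ is at most $\exp(-2t^2/\sum c_i^2)$.

For a function $\pi$ on vertices and a set $S$, write $\pi(S)=\sum_{z\in S}\pi(z)$. Part (a) below is a Bernstein-type bound, and part (b) is proved by decoupling.

**Lemma 4.** *Let $A$ contain each vertex $z$ of a simple graph independently with probability $\pi(z)$. Let $Z(S)$ be the indicator of the event $A\cap S=\emptyset$, and let $c,M>0$.*

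*(a) Let $T=\sum_j\gamma_jZ(S_j)$, where $\gamma_j\ge0$, $\sum_j\gamma_j\le M$ and $\pi(S_j)\le1$. Suppose that the* load *$c_z=\sum_{j:z\in S_j}\gamma_j$ of every vertex $z$ is at most $c$. Then, for $0<t\le2M$,*
$$\Pr(|T-\mathbb ET|\ge t)\le2e^{-t^2/(4cM)}.$$

*(b) Let $Y=\sum_z\gamma_z\mathbf 1[z\in A,\ N(z)\cap A\ne\emptyset]$, where $0\le\gamma_z\le c$. Suppose that $\pi(N(z))\le\rho\le1/2$ for all $z$. Then, for $t>0$,*
$$\Pr\Big(Y\ge16\rho\sum_z\gamma_z\pi(z)+t\Big)\le e^{-t/(4c)}.$$

*Proof.* (a) Expose the vertices one at a time. The martingale increment of $T$ at $z$ is $(\mathbf 1[z\in A]-\pi(z))\delta_z$, where $\delta_z$ is determined by the earlier choices and $|\delta_z|\le c_z$. Also,
$$\sum_z\pi(z)c_z^2\le c\sum_j\gamma_j\pi(S_j)\le cM.$$
Since $e^y\le1+y+y^2$ for $|y|\le1$, we obtain $\mathbb Ee^{\mu(T-\mathbb ET)}\le e^{\mu^2cM}$ whenever $|\mu|\le1/c$. Apply Markov's inequality with $\mu=\pm t/(2cM)$.

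(b) For a vertex set $S$, put
$$Y_S=\sum_{z\in S}\gamma_z\mathbf 1[z\in A,\ N(z)\cap(A\setminus S)\ne\emptyset].$$
Let $h_y=(2/c)\sum_{z\in N(y)}\gamma_z\pi(z)$, so that $h_y\le2\rho\le1$. Condition first on $A\setminus S$. Using twice that $e^x\le1+2x$ on $[0,1]$, we get
$$\mathbb Ee^{Y_S/c}\le\mathbb E\exp\Big(\sum_{y\in A\setminus S}h_y\Big)\le\exp\Big(2\sum_y\pi(y)h_y\Big)\le\exp\Big(\frac{4\rho}c\sum_z\gamma_z\pi(z)\Big).$$
For each fixed $A$, the average of $Y_S$ over all sets $S$ is at least $Y/4$. By Jensen's inequality, the same upper bound therefore holds for $\mathbb Ee^{Y/(4c)}$. Apply Markov's inequality. ∎

## 3. The colouring procedure

**Proposition 5.** *Fix $s\ge1$ and $0<\varepsilon\le1/10$. Let $d$ be sufficiently large and put $\lambda=\ln d$. Suppose that $H$ is an $(s,\lambda^7)$-sparse cover in which every list has average degree at most $d$ and size at least $(1+4\varepsilon)d/\lambda$. Then $H$ has an independent transversal.*

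Throughout this section, $d$ is large in terms of $s$ and $\varepsilon$. Keep only the $k=\lceil(1+4\varepsilon)d/\lambda\rceil$ vertices of smallest degree in each list. Every list still has average degree at most $d$. The base graph, which we call $\Gamma$, now has maximum degree at most $kd\le d^2$.

Set
$$Q=\lambda^2,\qquad\theta=\lambda^{-3},\qquad\eta=\lambda^{-25s},\qquad a_*=2\lambda^{6/\varepsilon},\qquad\kappa=\frac{\eta}{\lambda^7a_*}.$$
Note that $\ln(1/\kappa)=O(\ln\lambda)$. For $q\ge0$ define
$$g(q)=\max\Big\{0,\ \frac1{1+q}-\frac1{1+Q}\Big\}.$$
This function is convex and nonincreasing, with $g(q)\le1$ and $qg(q)\le1$. By convexity,
$$g(q')\ge g(q)+\frac{q-q'}{(1+q)^2}\qquad(0\le q<Q,\ q'\ge0).\tag{1}$$

### 3.1 States

A *state* consists of:

- a set $U\subseteq V$ of uncoloured indices;
- an independent set $I$ consisting of one vertex from each $L(v)$ with $v\notin U$;
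- for each $v\in U$, a set $X_v\subseteq L(v)$ with no neighbours in $I$, and a *speed* $a_v\ge1$;
- for each $x\in X:=\bigcup_{v\in U}X_v$, a number $p(x)\in[1/d,\kappa]$.

Given a state, $N(x)$ denotes the neighbourhood of $x$ in $H[X]$. For $x\in X_v$ put
$$w(x)=a_vp(x),\qquad q(x)=w(N(x)),\qquad\ell(x)=\ln\frac{e\kappa}{p(x)}.$$
We call $w(x)$ the *weight* of $x$. Note that $1\le\ell(x)\le\lambda$. The *potential* of $v$ is
$$\Psi_v=\sum_{x\in X_v}p(x)\,\ell(x)\,g(q(x)).$$
The state is *good* if every $v\in U$ satisfies
$$a_v\le a_*\qquad\text{and}\qquad a_v^{1-\varepsilon}\Psi_v\ge1+3\varepsilon.\tag{2}$$

Start with $U=V$, $I=\emptyset$, $X_v=L(v)$, $a_v=1$ and $p(x)=\lambda/d$. The average of $q(x)$ over any list is at most $\lambda$. Jensen's inequality gives
$$\Psi_v\ge\frac{k\lambda}d\,\ln\Big(\frac{e\kappa d}\lambda\Big)\,g(\lambda)\ge(1+4\varepsilon)(1-o(1)),$$
so the initial state is good.

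**Lemma 6.** *For every good state there is a good state with $U'\subseteq U$ and $a'_v\ge e^{\lambda^{-4}/2}a_v$ for all $v\in U'$.*

Speeds in a good state are at most $a_*$. Repeated application of Lemma 6 therefore ends with $U=\emptyset$, and then $I$ is an independent transversal. So Proposition 5 follows from Lemma 6, which we prove in the rest of this section.

### 3.2 Preparing a round

First delete from $X$ all vertices with $q(x)\ge Q$. They contribute nothing to the potentials, and their deletion can only decrease the other values of $q$. The state remains good, and now $q(x)<Q$ for all $x\in X$.

Every vertex has weight at most $a_*\kappa$, so any set of at most $\lambda^7$ vertices has weight at most $\eta$. By (S1),
$$w(N(x)\cap X_u)\le\eta\qquad(x\in X,\ u\in U).\tag{3}$$
We also claim that
$$E_x:=\sum_{y\in N(x)}w(y)\,w(N(x)\cap N(y))\le\lambda^{-20}\qquad(x\in X).\tag{4}$$
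This is a weighted Kővári–Sós–Turán count. By Hölder's inequality,
$$\begin{aligned}E_x^s&\le Q^{s-1}\sum_{y\in N(x)}w(y)\,w(N(x)\cap N(y))^s\\&=Q^{s-1}\sum_{y_1,\dots,y_s\in N(x)}w(y_1)\cdots w(y_s)\,w\big(N(x)\cap N(y_1)\cap\dots\cap N(y_s)\big).\end{aligned}$$
By (S2), the tuples lying in $s$ different lists contribute at most $Q^s\eta$ to the last sum. By (3), the other tuples have total product weight at most $\binom s2Q^{s-1}\eta$, so they contribute at most $\binom s2Q^s\eta$. Hence $E_x^s\le s^2Q^{2s}\eta$. This gives $E_x\le3\lambda^{-21}$ and proves (4).

Write $W_v=w(X_v)$ and
$$\Phi_v=a_v\Psi_v=\sum_{x\in X_v}w(x)\ell(x)g(q(x)).$$
By (2),
$$(1+3\varepsilon)a_v^\varepsilon\le\Phi_v\le\lambda W_v.\tag{5}$$

Choose a set $R_v\subseteq X_v$ as follows. If $W_v\le2Q$, take $R_v=X_v$. Otherwise take any subset with weight in $[2Q,3Q]$. Put
$$m_v=w(R_v),\qquad b_v=e^{(1-\varepsilon)\theta m_v}.$$
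By (5) we have $1/\lambda\le m_v\le3Q$. Therefore
$$\lambda^{-4}\le\theta m_v\le3/\lambda,\qquad e^{\lambda^{-4}/2}\le b_v\le2.\tag{6}$$

The new numerical parameters are fixed before any random choice is made:
$$a'_v=b_va_v,\qquad p'(x)=\min\{\kappa,\ e^{\theta q(x)}p(x)\}.$$
Clearly $p'(x)\in[1/d,\kappa]$. Define $w'$ and $\ell'$ from $a'$ and $p'$ as before. For $y\in X_u$,
$$w'(y)\le b_ue^{\theta q(y)}w(y)\le2w(y).\tag{7}$$
The function $r\mapsto r\ln(e\kappa/r)$ on $(0,\infty)$ is maximised at $r=\kappa$. Hence, whether or not the cap $\kappa$ is reached,
$$p'(x)\ell'(x)\ge e^{\theta q(x)}p(x)\big(\ell(x)-\theta q(x)\big).\tag{8}$$

### 3.3 The random experiment

Let $A$ contain each $x\in X$ independently with probability $\pi(x)=1-e^{-\theta w(x)}$. In the notation of Lemma 4, every $S\subseteq X$ satisfies
$$\pi(S)\le\theta w(S),\qquad\mathbb EZ(S)=e^{-\theta w(S)}.$$

Say that $x$ *survives* if $N(x)\cap A=\emptyset$. Say that $v\in U$ is *coloured* if $X_v\cap A$ contains a surviving vertex, and in that case add one such vertex to $I$.

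Let $U'$ be the set of indices in $U$ that are not coloured. For $v\in U'$, let $X'_v$ be the set of surviving vertices of $X_v$, and let $X'=\bigcup_{v\in U'}X'_v$. Together with $a'$ and $p'$, this is a state for every outcome of $A$.

Call $v$ *heavy* if $W_v>\lambda^5$, and *light* otherwise. We will find an outcome in which every heavy index is coloured and every uncoloured light index satisfies (2) in the new state.

### 3.4 Heavy indices

For heavy $v$, let $\mathcal B_v$ be the event that $v$ is not coloured. Choose $S\subseteq X_v$ with $\lambda^5\le w(S)\le2\lambda^5$, and let
$$T=\sum_{x\in S}w(x)Z(N(x))$$
be its surviving weight. Then $\mathbb ET\ge e^{-1/\lambda}\lambda^5\ge3\lambda^5/4$. By (3), all loads are at most $\eta$. Lemma 4(a) gives
$$\Pr(T<\lambda^5/2)\le2e^{-\lambda^5/(128\eta)}.$$

Since $X_v$ is independent, the set of its surviving vertices is determined by $A\setminus X_v$. Given $A\setminus X_v$, the probability that $A$ contains no surviving vertex of $S$ is $e^{-\theta T}$. Consequently
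$$\Pr(\mathcal B_v)\le2e^{-\lambda^5/(128\eta)}+e^{-\lambda^2/2}\le2e^{-\lambda^2/2}.\tag{9}$$

### 3.5 Light indices

Fix a light index $v$. In this subsection, sums over $x$ range over $X_v$, and sums over $(x,y)$ range over $x\in X_v$ and $y\in N(x)$. Let $u(y)$ be the index with $y\in X_{u(y)}$.

**Linearising the potential.** Define the deterministic nonnegative coefficients
$$f_x=a_vp'(x)\ell'(x),\qquad\alpha_x=f_x\Big(g(q(x))+\frac{q(x)}{(1+q(x))^2}\Big),$$
$$\beta_{xy}=\frac{f_x\,w'(y)}{(1+q(x))^2},\qquad B_u=\sum_{(x,y):\,y\in X_u}\beta_{xy}.$$
Let $Y_u$ be the number of vertices in $A\cap R_u$ that do not survive. If $u$ is not coloured, then either $A\cap R_u=\emptyset$ or $Y_u\ge1$. Therefore
$$Z(N(x))\,\mathbf 1[y\in X']\le Z\big(N(x)\cup N(y)\cup R_{u(y)}\big)+Y_{u(y)}.\tag{10}$$
Put
$$T_1=\sum_x\alpha_xZ(N(x)),\qquad T_2=\sum_{(x,y)}\beta_{xy}Z\big(N(x)\cup N(y)\cup R_{u(y)}\big),\qquad T_3=\sum_uB_uY_u.$$
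If $v\in U'$, its new potential satisfies
$$a_v\Psi'_v=\sum_xf_xZ(N(x))\,g(q'(x)),\qquad\text{where }q'(x)=w'(N(x)\cap X').$$
Applying (1) and then (10), we obtain
$$a_v\Psi'_v\ge T_1-T_2-T_3.\tag{11}$$

**Concentration.** We have $f_x\le2\lambda w(x)$. Also $g(q)+q/(1+q)^2\le1$ and $q/(1+q)^2\le1/4$ for all $q\ge0$. Together with (7), these give
$$\alpha_x\le2\lambda w(x),\qquad\beta_{xy}\le4\lambda w(x)w(y),\qquad\sum_{y\in N(x)}\beta_{xy}\le\lambda w(x).$$
Since $v$ is light, the coefficients of each of $T_1$ and $T_2$ sum to at most $M:=2\lambda^6$. By (3), every $u$ satisfies
$$B_u\le4\lambda\sum_xw(x)\,w(N(x)\cap X_u)\le4\lambda^6\eta.$$

Fix $z\in X$. By (3), its load in $T_1$ is at most $2\lambda\eta$. Its load in $T_2$ comes from three kinds of pair $(x,y)$:

- Pairs with $z\in N(x)$ contribute at most $\lambda w(N(z)\cap X_v)\le\lambda\eta$.
- Pairs with $z\in N(y)$ contribute at most $4\lambda\sum_{y\in N(z)}w(y)\,w(N(y)\cap X_v)\le4\lambda Q\eta$.
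- Pairs with $z\in R_{u(y)}$ contribute at most $B_{u(z)}\le4\lambda^6\eta$.

Thus all loads and all $B_u$ are at most $c:=9\lambda^6\eta\le9\lambda^{-19}$. Each set $S$ appearing in $T_1$ or $T_2$ has $\pi(S)\le5\theta Q\le1$. So Lemma 4(a) applies to $T_1$ and $T_2$. Lemma 4(b) applies to $T_3$ with $\rho=1/\lambda$, taking $\gamma_z=B_u$ for $z\in R_u$ and $\gamma_z=0$ outside $\bigcup_uR_u$.

Set
$$t=\lambda^{-5},\qquad T_3^*=\frac{16}\lambda\sum_uB_u\,\theta m_u.$$
Let $\mathcal B_v$ be the event that at least one of the following fails:
$$T_1\ge\mathbb ET_1-t,\qquad T_2\le\mathbb ET_2+t,\qquad T_3\le T_3^*+t.\tag{12}$$
By Lemma 4,
$$\Pr(\mathcal B_v)\le4e^{-\lambda^3/72}+e^{-\lambda^{14}/36}\le2e^{-\lambda^2/2}.\tag{13}$$

**The expectations.** Consider a pair $(x,y)$. Write $u=u(y)$ and $\omega_{xy}=w(N(x)\cap N(y))$. Lists are independent sets, so $N(y)\cap R_u=\emptyset$. By (3),
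$$w\big(N(x)\cup N(y)\cup R_u\big)\ge q(x)+q(y)+m_u-\eta-\omega_{xy}.$$
The function $e^{-r}$ is decreasing and 1-Lipschitz on $[0,\infty)$. Therefore
$$\begin{aligned}
\mathbb EZ\big(N(x)\cup N(y)\cup R_u\big)+\frac{16\theta m_u}\lambda
&\le e^{-\theta(q(x)+q(y)+m_u-\eta)}+\frac{16\theta m_u}\lambda+\theta\omega_{xy}\\
&\le e^{-\theta(q(x)+q(y)+m_u)}\Big(1+2\theta\eta+\frac{32\theta m_u}\lambda\Big)+\theta\omega_{xy}\\
&\le e^{-\theta q(x)-\theta q(y)}\,b_u^{-1}+\theta\omega_{xy}.
\end{aligned}$$
The second line uses $\theta(q(x)+q(y)+m_u)\le5/\lambda$. For the third, $\eta\le m_u/\lambda$, so the bracket is at most $1+34\theta m_u/\lambda\le e^{\varepsilon\theta m_u}$.

Multiply by $\beta_{xy}$ and sum over all pairs. By (4), the terms involving $\omega_{xy}$ total at most
$$4\lambda\theta\sum_xw(x)E_x\le4\lambda^{-17}\le t.$$
For the remaining terms, (7) gives $w'(y)e^{-\theta q(y)}b_u^{-1}\le w(y)$. Hence
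$$\mathbb ET_2+T_3^*\le\sum_xf_xe^{-\theta q(x)}\frac{q(x)}{(1+q(x))^2}+t.$$
Subtract this from $\mathbb ET_1=\sum_x\alpha_xe^{-\theta q(x)}$ and apply (8):
$$\begin{aligned}\mathbb ET_1-\mathbb ET_2-T_3^*&\ge\sum_xf_xe^{-\theta q(x)}g(q(x))-t\\&\ge\Phi_v-\theta\sum_xw(x)q(x)g(q(x))-t.\end{aligned}\tag{14}$$

**Restoring the invariant.** We claim that
$$\sum_xw(x)q(x)g(q(x))\le\frac{m_v\Phi_v}{1+3\varepsilon}.\tag{15}$$
If $W_v\le2Q$, the left side is at most $W_v=m_v$, and $\Phi_v\ge1+3\varepsilon$ by (5). If $W_v>2Q$, then $q(x)\le Q$ and $\ell(x)\ge1$ show that the left side is at most $Q\Phi_v\le m_v\Phi_v/2$. This proves (15).

Now suppose that $v\in U'$ and that $\mathcal B_v$ does not occur. By (5) and (6), $t\le\theta m_v\Phi_v/\lambda$. Combine (11), (12), (14) and (15), and divide by $\Phi_v=a_v\Psi_v$:
$$\frac{\Psi'_v}{\Psi_v}\ge1-\theta m_v\Big(\frac1{1+3\varepsilon}+\frac4\lambda\Big)\ge e^{-(1-2\varepsilon)\theta m_v}.$$
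The last inequality holds for large $d$, because $1/(1+3\varepsilon)<1-2\varepsilon$ and $\theta m_v\le3/\lambda$. On the other hand,
$$b_v^{1-\varepsilon}=e^{(1-\varepsilon)^2\theta m_v}\ge e^{(1-2\varepsilon)\theta m_v}.$$
It follows that
$$(a'_v)^{1-\varepsilon}\Psi'_v\ge a_v^{1-\varepsilon}\Psi_v\ge1+3\varepsilon.$$
Finally, $v$ is light, so (5) gives $a_v^\varepsilon\le\lambda^6$. Hence $a'_v\le2a_v\le a_*$. Thus $v$ satisfies (2) in the new state.

### 3.6 Completing the round

Each event $\mathcal B_v$ is determined by the sets $A\cap X_u$ with $u$ at distance at most 2 from $v$ in $\Gamma$. It is therefore mutually independent of the events whose indices are at distance more than 4 from $v$. This excludes at most $4d^8=4e^{8\lambda}$ other events.

By (9), (13) and the local lemma, some outcome avoids every $\mathcal B_v$. In that outcome all indices in $U'$ are light and satisfy (2), so the new state is good. The speeds increase as required by (6). This proves Lemma 6 and Proposition 5. ∎

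## 4. Proof of Theorem 3

We may assume $\varepsilon\le1$. Put $R=d/D$ and $r=\ln R$, and take $R$ large in terms of $s$ and $\varepsilon$.

In each list, at most a fraction $1/r$ of the vertices have degree greater than $rd$. Keep the $k=\lceil(1+\varepsilon/2)d/r\rceil$ vertices of smallest degree in each list. For large $R$ they all have degree at most $rd$, and each list still has average degree at most $d$. Put $k_0=k/D$, and note that $r\le k_0\le R/2$.

Say that a cover has *type $(h,\sigma)$* if:

1. every list has at least $k_0h/\sigma$ vertices;
2. every list meets at most $\sigma k_0Rh^2$ edges;
3. the maximum degree is at most $\sigma rRh$;
4. the cover is $(s,\sigma h)$-sparse.

Our cover now has type $(D,1)$.

**Claim.** *Suppose a cover has type $(h,\sigma)$ with $h\ge r^6$ and $1\le\sigma\le2$. Then one can delete vertices to obtain a cover of type $(h/2,(1+\gamma)\sigma)$, where $\gamma=h^{-1/3}$.*

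*Proof.* Write $m=\sigma k_0Rh^2$ and $M=\sigma rRh$. Keep each vertex independently with probability $1/2$. McDiarmid's inequality gives three bounds.

- A list of size $n\ge h$ keeps fewer than $n/(2(1+\gamma))$ vertices with probability at most $e^{-\gamma^2h/8}$.
- If $n\ge h$, a set of size at most $n$ keeps more than $(1+\gamma)n/2$ vertices with probability at most $e^{-\gamma^2h/2}$.
- More than $(1+\gamma)m/4$ of the edges meeting a given list remain with probability at most $e^{-\gamma^2m/(16M)}\le e^{-\gamma^2h/16}$. Indeed, the mean is at most $m/4$, each vertex affects the count by at most $M$, and these effects sum to at most $2m$.

For each list $L$, apply the first and third bounds to $L$. Apply the second, with $n=M$, to the nonempty neighbourhoods of vertices $x\in L$. Apply it also, with $n=\sigma h$, to the nonempty sets counted in (S1) and (S2) for $x\in L$.

This gives at most $2+2m+m^s\le5m^s$ conditions for $L$. The probability that at least one of them fails is at most $5m^se^{-h^{1/3}/16}$. This failure event depends only on the choices in $L$ and in the lists adjacent to it in the base graph. The base graph has maximum degree at most $m$, so the event is mutually independent of all but at most $2m^2$ of the others.

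Since $m\le(Rh)^2$ and $r\le h^{1/6}$, we have $\ln m\le2h^{1/6}+2\ln h$. The local lemma therefore applies for large $R$. When all the conditions hold, the remaining cover has the required type. ∎

Apply the Claim as long as $h\ge r^6$, possibly zero times. The values of $\gamma$ used form a geometric progression with ratio $2^{1/3}$ and last term at most $r^{-2}$. Their sum is at most $5r^{-2}$, so $\sigma\le e^{5/r^2}\le2$ throughout.

We end with a cover of type $(h,\sigma)$, where $1\le h<r^6$. Put $d'=\sigma^2Rh$, so that $d'\ge R$. Every list has average degree at most $d'$. The cover is $(s,(\ln d')^7)$-sparse, because $\sigma h\le2r^6\le r^7$. Every list has size at least
$$\frac{k_0h}\sigma\ge\frac{(1+\varepsilon/2)\,d'}{\sigma^3r}\ge\Big(1+\frac\varepsilon4\Big)\frac{d'}{\ln d'}.$$
Proposition 5, applied with $\varepsilon/16$, gives an independent transversal. It is also an independent transversal of the original cover. ∎

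## 5. Lower bounds and the remaining gap

*Proof of Proposition 2.* We combine a first-moment argument with the colour blow-up used in [1]. We may assume $\varepsilon<1/2$, and it suffices to prove the statement with $2\varepsilon$ in place of $\varepsilon$. Put
$$\Delta_0=\lfloor\Delta/D^2\rfloor,\qquad k=\Big\lfloor(1-\varepsilon)\sqrt{\Delta_0/\ln\Delta_0}\Big\rfloor.$$
Take the random graph $G(n,(1-\varepsilon)\Delta_0/n)$, with $\Delta_0$ fixed and $n\to\infty$. Independently label each edge $(i,i)$, with $i$ uniform in $\{1,\dots,k\}$.

A $k$-colouring of at least $(1-\varepsilon/2)n$ of the vertices has at least $(1-\varepsilon/2)^2n^2/(2k)-n/2$ monochromatic pairs. Each such pair is independently a violated edge with probability $(1-\varepsilon)\Delta_0/(nk)$. So the expected number of these partial colourings that are proper is at most
$$\exp\Big(n\ln(k+1)-(1-\varepsilon)(1-\varepsilon/2)^2\,\frac{\Delta_0n}{2k^2}+O(1)\Big).$$
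This tends to zero, because
$$\ln(k+1)\le\tfrac12\ln\Delta_0,\qquad\frac{\Delta_0}{k^2}\ge\frac{\ln\Delta_0}{(1-\varepsilon)^2},\qquad(1-\varepsilon/2)^2>1-\varepsilon.$$

Call a vertex *exceptional* if it has degree greater than $\Delta_0$ or lies on a cycle of length at most $j$. The expected number of exceptional vertices is at most $ne^{-\Omega(\varepsilon^2\Delta_0)}+O(1)$. This is at most $\varepsilon n/4$ when $C$ and $n$ are large. Hence, with probability at least $1/2$, at most $\varepsilon n/2$ vertices are exceptional.

Choose an outcome with at most $\varepsilon n/2$ exceptional vertices and no proper partial colouring of the above kind, and delete the exceptional vertices. What remains is an uncolourable adaptable instance with $k$ colours, maximum degree at most $\Delta_0$, and no cycle of length at most $j$.

Now replace each colour by $D$ copies. Replace each edge labelled $(i,i)$ by $D^2$ parallel edges, one for each ordered pair of copies of $i$. A proper colouring of the new instance would project to a proper colouring of the old one, so none exists. The conflict degree is at most $D$ and the maximum degree is at most $\Delta$. For large $C$, the lists have size
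$$kD\ge(1-2\varepsilon)\sqrt{\Delta/\ln(\Delta/D^2)}.$$
Adding a disjoint star makes the maximum degree exactly $\Delta$. ∎

**The constant $\sqrt2$.** Suppose that, for some $c<\sqrt2$, every multigraph with no cycles of length 3 or 4 satisfied $\mathrm{ch}_a\le(c+o(1))\sqrt{\Delta/\ln\Delta}$. Fix $c'$ with $c^2/2<c'<1$. Let $G$ be a simple graph of girth at least five and large maximum degree $d$, and put $k=\lceil c'd/\ln d\rceil$.

Replace each edge of $G$ by $k$ parallel edges labelled $(1,1),\dots,(k,k)$. The resulting multigraph has $\Delta=kd$, and
$$c^2\frac{\Delta}{\ln\Delta}=\Big(\frac{c^2}2+o(1)\Big)\frac{kd}{\ln d}=\Big(\frac{c^2}{2c'}+o(1)\Big)k^2.$$
Since $c^2/(2c')<1$, it would have a proper adaptable colouring from $\{1,\dots,k\}$. This is an ordinary proper colouring of $G$, so $\chi(G)\le\lceil c'd/\ln d\rceil$.

Any improvement of the constant in Theorem 1, even in the setting of [1], would therefore improve the leading constant in Kim's bound for graphs of girth five. To my knowledge that problem is open (see the discussion in [5]).
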